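# A short proof of the Burdzy–Mueller–Perkins non-uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy, Mueller and Perkins proved that pathwise uniqueness fails for non-negative solutions of $\partial_tX=\frac12\Delta X+X^p\dot W+\psi$, $X_0=0$, when $0<p<1/2$. We give a short proof that examines a single solution. At small times the solution is usually the zero function. Under pathwise uniqueness, this forces a continuous backward martingale to cross the interval $(1/3,2/3)$ without entering it.

## 1. Introduction

Fix $0<p<1/2$ and a continuous, compactly supported function $\psi\ge0$ with $b=\int\psi\,dx>0$. Consider

$$\partial_tX=\tfrac12\Delta X+X^p\dot W+\psi,\qquad X_0=0, \tag{1}$$

where $\dot W$ is space-time white noise on $\mathbb R_+\times\mathbb R$.

Let $C^+_{\rm rap}$ be the space of continuous $f\ge0$ with $\sup_xe^{\lambda|x|}|f(x)|<\infty$ for all $\lambda>0$, with the topology given by these norms. A *solution* is a pair $(X,W)$ on a filtered probability space satisfying the usual conditions, where $W$ is an $(\mathcal F_t)$-white noise, $X$ is adapted with paths in $C(\mathbb R_+,C^+_{\rm rap})$, and for every $\phi\in C_c^\infty(\mathbb R)$, almost surely for all $t$,

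$$\langle X_t,\phi\rangle=\int_0^t\langle X_s,\tfrac12\phi''\rangle\,ds+t\langle\psi,\phi\rangle+\int_0^t\!\!\int X_s(x)^p\phi(x)\,W(ds,dx). \tag{2}$$

Throughout, $X_t=0$ means that $X_t$ is the zero function.

**Theorem** (Burdzy, Mueller and Perkins [1, Theorem 2]). *There is a filtered probability space carrying a white noise $W$ and two solutions $(X^1,W)$ and $(X^2,W)$ of (1) such that $\mathbb P(X^1\ne X^2)>0$.*

### Previous work

To my knowledge, the only previous proof is the original one, which is written for $\psi\in C_c^1$. It builds pairs of approximate solutions from alternating excursions. When a Hölder bound fails, it continues their total masses by auxiliary diffusions, using measurable selection. It then compares hitting probabilities through time changes and scale functions, proves a uniform Hölder estimate by chaining, and passes to a weak limit.

Later results concern other exponents or signed solutions. Chen [2] proved the analogous theorem for $p=1/2$. Li and Sun [5] recently treated $p=1/2$ with $\psi=0$ and a tent-shaped initial condition. Both papers also construct approximating pairs and show that they stay apart. For signed solutions with coefficient $|X|^p$ and $\psi=0$, pathwise uniqueness fails for $p<3/4$ [7], and holds for $3/4<p\le1$ [8] and for $p=3/4$ [6].

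### What is new

The contribution is a new proof of the full theorem. It needs no approximating pairs, excursions, time changes or uniform Hölder estimate, and no smoothness of $\psi$. It has two steps.

1. Two elementary moment bounds show that $X_s=0$ with high probability for most small $s$ (Section 3).
2. Under pathwise uniqueness, $X_t$ is determined on the event $\{X_s=0\}$ by the noise after time $s$. So the conditional probability of $\{X_t\ne0\}$ given that noise is always near $0$ or near $1$. This contradicts its continuity in $s$ (Section 4).

The argument is by contradiction. Unlike the construction in [1], it does not also yield a numerical lower bound on $\mathbb P(X^1\neq X^2)$.

The first step uses an idea from [1]: spatial regularity makes the total mass fluctuate strongly near $0$, so that $0$ is sticky. That stickiness can obstruct strong solvability is known for sticky Brownian motion, from Chitashvili [3] and Warren [10]. Warren's flow of sticky Brownian motions [11] suggested varying the starting time. No result from these four papers is used below.

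## 2. Standard facts

We identify $W$ with its Brownian sheet. Write $G_r(x)=(2\pi r)^{-1/2}e^{-x^2/2r}$ and $P_rf=G_r*f$, with $P_0f=f$.

**(F1) Weak existence.** Equation (1) has a solution. This follows from the usual Lipschitz approximation of Shiga [9]. His Theorem 2.5 does not literally allow the drift $\psi$, so the routine verification is included in the appendix.

**(F2) The Yamada–Watanabe theorem.** Suppose that a solution exists and that pathwise uniqueness holds, meaning that any two solutions on the same filtered space with the same noise agree almost surely. Then there is a Borel map $\Phi$ such that *every* solution satisfies $X=\Phi(W)$ almost surely.

This is the theorem of [12] in the general form of Kurtz [4, Theorem 1.5 and Lemma 2.10]. It requires no regularity of the coefficients. See the proof of [8, Theorem 1.3] for the same application to stochastic heat equations.

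**(F3) Mild form and total mass.** For every solution and all $r,s\ge0$ and $x\in\mathbb R$, almost surely

$$P_rX_s(x)=\int_0^sP_{u+r}\psi(x)\,du+\int_0^s\!\!\int G_{s-u+r}(x-y)X_u(y)^p\,W(du,dy). \tag{3}$$

The case $r=0$ is [9, Theorem 2.1], and the case $r>0$ follows by localization and stochastic Fubini. Put

$$m_s=\int X_s(x)\,dx,\qquad Q_s=\int X_s(x)^{2p}\,dx.$$

Since $X$ is continuous in $C^+_{\rm rap}$, we may let $\phi\to1$ in (2). Thus $m_t-bt$ is a continuous local martingale with quadratic variation $\int_0^tQ_s\,ds$.

**(F4) Backward martingales are continuous.** Let $W^s=W_{s+\cdot}-W_s$ be the noise after time $s$, and let $\mathcal G_s=\sigma(W^s)$. The $\sigma$-fields $\mathcal G_s$ decrease in $s$, and $\mathcal G_s$ is independent of $\mathcal F_s$. For every $Z\in L^2(\sigma(W))$, the process $s\mapsto\mathbb E[Z\mid\mathcal G_s]$ has a continuous version.

To see this, take $f\in L^2(\mathbb R_+\times\mathbb R)$ and let $\mathcal E(f)=\exp(\iint f\,dW-\frac12\|f\|_2^2)$. Then $\mathbb E[\mathcal E(f)\mid\mathcal G_s]=\mathcal E(f\mathbf 1_{[s,\infty)\times\mathbb R})$, which is continuous in $s$. These exponentials span a dense subspace of $L^2(\sigma(W))$, and Doob's maximal inequality extends the property to the closure.

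## 3. At small times the solution is usually zero

**Lemma.** *Every solution satisfies*

$$\lim_{t\downarrow0}\frac1t\int_0^t\mathbb P(X_s\ne0)\,ds=0.$$

*Proof.* Constants $C$ depend only on $p$ and $\psi$. Let

$$\tau=\inf\Big\{s:\int X_s(x)^{4p}\,dx\ge1\Big\}.$$

The integral is continuous in $s$ and vanishes at $s=0$, so $\tau>0$.

*First bound.* For $a>0$, Itô's formula shows that

$$e^{-m_t/a}-\int_0^te^{-m_s/a}\Big(\frac{Q_s}{2a^2}-\frac ba\Big)ds$$

is a local martingale starting at $1$. Localize, take expectations and use $e^{-m_s/a}\le1$. This gives $\mathbb E\int_0^te^{-m_s/a}Q_s\,ds\le2abt$, and hence

$$\frac1t\int_0^t\mathbb E[Q_s;\ m_s\le a]\,ds\le Ca. \tag{4}$$

*Second bound.* We claim that for $s\ge0$ and $0<r\le1$,

$$\mathbb E\big[\|X_s-P_rX_s\|_4^4;\ s<\tau\big]\le Cr. \tag{5}$$

Put $K_u=G_u-G_{u+r}$. By (3), for each $x$ we have $X_s(x)-P_rX_s(x)=D(x)+N(x)$ almost surely on $\{s<\tau\}$, where

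$$D=\int_0^r(P_u\psi-P_{s+u}\psi)\,du,\qquad N(x)=\int_0^{s\wedge\tau}\!\!\int K_{s-u}(x-y)X_u(y)^p\,W(du,dy).$$

The first term satisfies $\|D\|_4\le2r\|\psi\|_4$. For the second, Plancherel's identity and scaling give

$$\kappa:=\int_0^\infty\|K_u\|_2^2\,du=\frac1{2\pi}\int\frac{(1-e^{-r\xi^2/2})^2}{\xi^2}\,d\xi=C\sqrt r.$$

By the Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities,

$$\mathbb E\,N(x)^4\le C\kappa\,\mathbb E\int_0^{s\wedge\tau}\!\!\int K_{s-u}(x-y)^2X_u(y)^{4p}\,dy\,du.$$

By the definition of $\tau$, the integral of the right side over $x$ is at most $C\kappa^2$. This proves (5).

*Combining the bounds.* Let $0<a\le1$, and set $h=a^{1/6}$ and $r=a^{5/3}$. Suppose that $m_s\le a$. Then $P_rX_s\le a/\sqrt r=h$ everywhere. At each point $x$ there are two cases.

- If $X_s\le2h$, then $X_s\le2h^{1-2p}X_s^{2p}$.
- If $X_s>2h$, then $X_s-P_rX_s\ge X_s/2>h$, so $X_s\le2h^{-3}(X_s-P_rX_s)^4$.

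Integrating over $x$ gives

$$m_s\le2h^{1-2p}Q_s+2h^{-3}\|X_s-P_rX_s\|_4^4\qquad\text{on }\{m_s\le a\}.$$

Take expectations on the event $\{a/2<m_s\le a,\ s<\tau\}$ and average over $s$. Since $h^{-3}r=ah$, the bounds (4) and (5) yield

$$\frac1t\int_0^t\mathbb P(a/2<m_s\le a,\ s<\tau)\,ds\le C(h^{1-2p}+h)\le Ca^\theta,\qquad\theta=\frac{1-2p}6>0.$$

Fix $\delta\in(0,1]$ and sum over $a=\delta2^{-k}$, $k\ge0$. Since $X_s\neq0$ exactly when $m_s>0$, we get

$$\frac1t\int_0^t\mathbb P(X_s\ne0)\,ds\le C\delta^\theta+\mathbb P(\tau\le t)+\mathbb P\Big(\sup_{s\le t}m_s>\delta\Big).$$

Let $t\downarrow0$ and then $\delta\downarrow0$. ∎

## 4. Proof of the theorem

Suppose that the theorem is false, so that pathwise uniqueness holds. By (F1) and (F2), fix a solution $(X,W)$ and the map $\Phi$. Write $\Phi_t$ for the value of $\Phi$ at time $t$, and put

$$q(t)=\mathbb P(X_t\ne0).$$

**Restarting at zero.** Let $0\le s\le t$. Suppose that the event $\{X_s=0\}\in\mathcal F_s$ has positive probability. Under $\mathbb P(\,\cdot\mid X_s=0)$, the process $W^s$ is an $(\mathcal F_{s+u})_{u\ge0}$-white noise. Subtracting (2) at time $s$ from (2) at time $s+u$ shows that $(X_{s+\cdot},W^s)$ is a solution under this measure. By (F2),

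$$X_t=\Phi_{t-s}(W^s)\quad\text{almost surely on }\{X_s=0\}.$$

This holds trivially if the event is null. Therefore the $\mathcal G_s$-measurable indicator $I_{s,t}=\mathbf 1\{\Phi_{t-s}(W^s)\ne0\}$ satisfies

$$\big|\mathbf 1\{X_t\ne0\}-I_{s,t}\big|\le\mathbf 1\{X_s\ne0\}\quad\text{almost surely.} \tag{6}$$

**Taking expectations.** Since $W^s$ has the law of $W$, we have $\mathbb EI_{s,t}=q(t-s)$. So (6) gives $q(t)\le q(t-s)+q(s)$. Averaging over $s\in[0,t]$ and applying the Lemma,

$$q(t)\le\frac2t\int_0^tq(s)\,ds\longrightarrow0\qquad\text{as }t\downarrow0.$$

On the other hand, $q$ cannot vanish on a whole interval $[0,t_0]$ with $t_0>0$. If it did, then $X$ would vanish there by continuity, and (2) would give $\psi=0$. We may therefore fix $t>0$ such that

$$q(t)>0\qquad\text{and}\qquad q(s)\le\tfrac13\quad\text{for all }s\in[0,t].$$

**Taking conditional expectations.** By (F4), there is a continuous version of

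$$M_s=\mathbb P(X_t\ne0\mid\mathcal G_s),\qquad0\le s\le t.$$

Condition (6) on $\mathcal G_s$. Since $X_s$ is independent of $\mathcal G_s$, for each $s$ we obtain

$$|M_s-I_{s,t}|\le q(s)\le\tfrac13\quad\text{almost surely.}$$

As $I_{s,t}\in\{0,1\}$, it follows that almost surely $M_s\notin(\frac13,\frac23)$ for all rational $s\in[0,t]$. By continuity, the same holds for all $s\in[0,t]$.

Now consider the endpoints. Since $X_t$ is independent of $\mathcal G_t$, we have $M_t=q(t)\le\frac13$. Since $X=\Phi(W)$ and $\mathcal G_0=\sigma(W)$, we have $M_0=\mathbf 1\{X_t\ne0\}$. So, with probability $q(t)>0$, the continuous path $M$ goes from $1$ to a value at most $\frac13$ without entering $(\frac13,\frac23)$. This is impossible, and the theorem follows. ∎

**Remark.** The Lemma also gives [1, Theorem 3], which states that $L_t=\int_0^t\mathbf 1\{X_s=0\}\,ds$ is almost surely positive for all $t>0$. Indeed, for $0<u\le t$,

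$$\mathbb P(L_t=0)\le\mathbb P(L_u=0)\le\frac1u\int_0^u\mathbb P(X_s\ne0)\,ds,$$

and the right side tends to $0$ as $u\downarrow0$.

## Appendix. Weak existence

This is the standard argument of [9, Section 6], with the drift $\psi$ included.

Let $\sigma_n(z)=\min(|z|^p,n|z|)$. These functions are Lipschitz, vanish at $0$, converge uniformly to $|z|^p$, and satisfy $|\sigma_n(z)-\sigma_n(z')|\le|z-z'|^p$.

We use the classical Lipschitz theory [9, Theorems 2.1–2.3]. With a Lipschitz noise coefficient vanishing at $0$, a bounded continuous drift $\psi\ge0$ and zero initial data, the equation has a continuous non-negative solution, in both the weak and the mild sense. Its moments are bounded on each strip $[0,T]\times\mathbb R$. Write the solution for $\sigma_n$ as $X^n=v+N^n$, where $v_t=\int_0^tP_s\psi\,ds$ and $N^n$ is the stochastic convolution. Constants below do not depend on $n$.

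*Moments.* Call a family $f_n(t,x)\ge0$ *rapid* if $\sup_{n,\,t\le T,\,x}e^{\lambda|x|}f_n(t,x)<\infty$ for all $T,\lambda>0$. This property is preserved by sums, by positive powers, and by space-time convolution with $G_s^2=(4\pi s)^{-1/2}G_{s/2}$.

The first moment $\mathbb EX^n=v$ is rapid. For $k\ge1$ and $t\le T$, the Burkholder–Davis–Gundy, Hölder and Jensen inequalities give

$$\mathbb E|N^n_t(x)|^{2k}\le C\int_0^t\!\!\int G_{t-s}(x-y)^2\big(\mathbb E[X^n_s(y)^k]\big)^{2p}\,dy\,ds.$$

By induction over $k=1,2,4,\dots$, all absolute moments of $N^n$ and $X^n$ are rapid.

*Tightness.* Put $d=|t-t'|^{1/2}+|x-x'|$, and set $G_s=0$ for $s\le0$. The standard kernel estimate [9, Lemma 6.2] is

$$\int_0^\infty\!\!\int\big(G_{t-s}(x-y)-G_{t'-s}(x'-y)\big)^2dy\,ds\le Cd.$$

Together with the moment bounds, it gives $\mathbb E|N_t^n(x)-N^n_{t'}(x')|^{2k}\le Cd^k$ for $t,t'\le T$. Take the geometric mean of this bound and the rapid bound. For every $\lambda>0$ and $|x-x'|\le1$, we get

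$$\mathbb E|N_t^n(x)-N^n_{t'}(x')|^{2k}\le Ce^{-\lambda|x|}d^{k/2}.$$

Take $k=16$. By Kolmogorov's criterion, a fixed Hölder norm of $N^n$ on $[0,T]\times[j,j+1]$ has expectation decaying faster than every exponential in $|j|$, uniformly in $n$. By the Arzelà–Ascoli theorem, $(X^n)$ is tight in $C(\mathbb R_+,C^+_{\rm rap})$.

*The limit.* Let $(X,W)$ be a limit point in law of $(X^n,W)$. The independence of future noise increments from the past of the pair passes to the limit. So $W$ is a white noise for the usual augmentation of the filtration of $(X,W)$.

By the increment bound and Itô's isometry, $\int_0^t\!\int\sigma_n(X^n)\phi\,dW$ is approximated in $L^2$, uniformly in $n$, by its left-endpoint Riemann sums on space-time grids. For a fixed grid, these sums converge in law along the subsequence, jointly with $(X^n,W)$, to the corresponding sums for $\int_0^t\!\int X^p\phi\,dW$. Letting the mesh tend to zero gives (2). ∎
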